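\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[O'Grady's filtration]
{Correspondences of K3 surfaces and O'Grady's filtration on zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative O'Grady's problem of whether correspondences between K3 surfaces preserve his filtration $S_\bullet$ on zero-cycles. A correspondence which is not a similitude on transcendental cohomology sends a very general element of $S_g$ outside $S_{2g-1}$, for every $g \ge 1$. This bound is sharp, and counterexamples are dense in every moduli space of polarized K3 surfaces. We also prove a converse for K3 surfaces dominated by abelian surfaces.
\end{abstract}

\maketitle

\section{Introduction}

All K3 surfaces considered here are complex and projective. Beauville and Voisin \cite{BV} proved that the points lying on rational curves of a K3 surface $X$ have one and the same class $c_X \in CH_0(X)$, and that the product of any two divisors is a multiple of $c_X$. {\it O'Grady's filtration} \cite{OG} is the increasing sequence of subsets
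$$S_g(X) = \{x_1 + \dots + x_g + a\,c_X \ \vert\ x_i \in X,\ a \in \mathbf Z\} \subset CH_0(X) \qquad (g \ge 0).$$
They exhaust $CH_0(X)$, and each of them is stable under multiplication by integers \cite{OG}. The filtration measures the dimension of rational equivalence classes in the symmetric products of $X$ \cite{V4}. It also governs the Chern classes of sheaves. Completing work of Huybrechts, O'Grady and Voisin, Shen, Yin and Zhao \cite{SYZ} showed that $c_2(F) \in S_g(X)$ whenever $\dim {\rm Ext}^1(F,F) = 2g$. For its relation to zero-cycles on moduli spaces of sheaves, see \cite{SYZ} and \cite{LZ}.

Let $X$ and $Y$ be K3 surfaces and let $\Gamma \in CH^2(X \times Y)$. We say that $\Gamma$ is {\it admissible} if $\Gamma_*c_X \in \mathbf Z c_Y$, and {\it filtered} if $\Gamma_*S_g(X) \subset S_g(Y)$ for all $g$. O'Grady raised the problem of the compatibility of his filtration with correspondences in \cite{OG}, Section 5: is every admissible correspondence filtered? This holds for graphs of dominant rational maps. It also holds for the correspondences given by derived equivalences \cite{SYZ}.

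We show that the answer is negative, and we identify the obstruction. Let $T_X \subset H^2(X, \mathbf Q)$ be the orthogonal complement of $NS(X)$. It is an irreducible Hodge structure, and $T_X \otimes \mathbf C$ contains the class $\sigma_X$ of a non-zero holomorphic $2$-form. A correspondence $\Gamma$ induces a morphism of Hodge structures $\Gamma^* : T_Y \longrightarrow T_X$. We call a linear map $\gamma : T_Y \longrightarrow T_X$ a {\it similitude} if there is $\lambda \in \mathbf Q$, the {\it multiplier}, such that $(\gamma t, \gamma t) = \lambda (t,t)$ for all $t$. The zero map is allowed.

\begin{theorem} \label{theorem:SIM}
Let $\Gamma \in CH^2(X \times Y)$ and let $g \ge 1$. Assume that $\Gamma^* : T_Y \longrightarrow T_X$ is not a similitude. Then
$$\Gamma_*(x_1 + \dots + x_g) \notin S_{2g-1}(Y)$$
for very general $(x_1, \dots, x_g) \in X^g$. In particular, every filtered correspondence induces a similitude.
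\end{theorem}

Mumford's method \cite{Mu}, which compares the ranks of holomorphic $2$-forms, gives only $\Gamma_*S_g(X) \not\subset S_{g-1}(Y)$ when $\Gamma^* \not= 0$. Our proof uses the observation, familiar from Voisin's work on deformations of Lagrangian subvarieties \cite{V1}, that a relation satisfied by $\sigma_Y$ is satisfied by the whole of $T_Y$. We then evaluate this relation at all isotropic vectors of $T_Y \otimes \mathbf C$. These include the periods of the deformations of $Y$ along which $\Gamma$ does {\it not} deform. The last step is the relation $t^{k+1} = 0$ of Verbitsky \cite{Ve} for isotropic classes on a hyperk\"ahler manifold of dimension $2k$, in an elementary special case.

The first application gives explicit counterexamples, and shows that $2g-1$ cannot be replaced by $2g$.

\begin{theorem} \label{theorem:AUT}
Let $u$ be an automorphism of $X$ with $u^*\sigma_X = \zeta \sigma_X$, where $\zeta$ is a root of unity of order different from $1, 2, 3, 4, 6$. Then the correspondence $x \mapsto x + u(x)$ is admissible, and for every $g \ge 1$ and very general $(x_1, \dots, x_g) \in X^g$ we have
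$$\sum_{i=1}^{g} \big(x_i + u(x_i)\big) \in S_{2g}(X) \setminus S_{2g-1}(X).$$
Such an automorphism exists on the double plane $w^2 = x^6 + y^6 + xz^5$, and on the Kummer surface of the Jacobian of the curve $y^2 = x^5+1$.
\end{theorem}

Automorphisms are not essential. By Zarhin \cite{Za}, the algebra $E_X$ of Hodge endomorphisms of $T_X$ is a totally real field or a CM field, and the adjoint of $\gamma \in E_X$ is its complex conjugate $\overline\gamma$. Hence $\gamma$ is a similitude if and only if $\gamma\overline\gamma \in \mathbf Q$. This is automatic when $E_X$ is $\mathbf Q$ or imaginary quadratic. The next theorem deals with all other fields.

\begin{theorem} \label{theorem:CM}
(1) Assume that $E_X$ is a CM field of degree at least $4$. Then there is an admissible $\Gamma \in CH^2(X \times X)$ such that $\Gamma_*S_g(X) \not\subset S_{2g-1}(X)$ for all $g \ge 1$. The same is true if $E_X \not= \mathbf Q$ is totally real and the Hodge conjecture holds for $X \times X$.

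(2) Let $\rho$ be an even integer with $2 \le \rho \le 18$. In the moduli space of polarized K3 surfaces of any degree, the surfaces of Picard number $\rho$ which carry such a correspondence are dense in the Euclidean topology.
\end{theorem}

A proof of the Hodge conjecture for all products of K3 surfaces is given in the recent preprint \cite{OAI}. It removes the extra hypothesis in the totally real case. We do not use it elsewhere.

Finally, we show that there is no further Hodge-theoretic obstruction when the surfaces are {\it dominated by abelian surfaces}, that is, when they are images of abelian surfaces under rational maps. This class contains the Kummer surfaces and, by \cite{Mo} and \cite{Ma}, all K3 surfaces of Picard number at least $19$.

\begin{theorem} \label{theorem:AB}
Let $X$ and $Y$ be K3 surfaces dominated by abelian surfaces, and let $\gamma : T_Y \longrightarrow T_X$ be a morphism of Hodge structures.

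(1) Some non-zero rational multiple of $\gamma$ is induced by a filtered correspondence if and only if $\gamma$ is a similitude.

(2) If $X = Y$, then in all cases some non-zero rational multiple of $\gamma$ is induced by a correspondence $\Gamma$ with $\Gamma_*S_g(X) \subset S_{2g}(X)$ for all $g \ge 0$.
\end{theorem}

We do not know whether (1) holds for arbitrary K3 surfaces. In particular, Theorem \ref{theorem:SIM} gives no counterexample when $E_X = \mathbf Q$. Note also that (1) provides {\it one} filtered correspondence with the given action on $T_Y$. The assertion that all admissible ones are filtered would imply an instance of Bloch's conjecture, as we explain at the end of Section 2.

Section 2 contains the proofs of Theorems \ref{theorem:SIM} and \ref{theorem:AUT}, and Section 3 those of Theorems \ref{theorem:CM} and \ref{theorem:AB}.

\section{Proof of Theorems \ref{theorem:SIM} and \ref{theorem:AUT}}

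We use two standard facts about a smooth projective variety $M$ and a cycle $\Phi \in CH^2(M \times Y)$.

(a) The set $\{m \in M \ \vert\ \Phi_*m = 0 \text{ in } CH_0(Y)\}$ is a countable union of Zariski closed subsets (\cite{V3}, Lemma 3.2).

(b) If this set is all of $M$, then $\Phi^*\sigma_Y = 0$ (\cite{Mu}; see \cite{V2}, Proposition 10.24).

Let $\Gamma \in CH^2(X \times Y)$ and put $\gamma = \Gamma^* \vert T_Y$. Fix integers $g, k \ge 1$. The degree of $\Gamma_*(x_1 + \dots + x_g)$ does not depend on the points, and we write it as $k + a$. Consider
$$R = \Big\{ \big((x_i), (y_j)\big) \in X^g \times Y^k \ \Big\vert\ \sum_{i=1}^g \Gamma_*x_i = \sum_{j=1}^k y_j + a\,c_Y \text{ in } CH_0(Y) \Big\}.$$
The image of $R$ in $X^g$ is the set of points with $\Gamma_*(x_1 + \dots + x_g) \in S_k(Y)$. By (a), $R$ is a countable union of closed subvarieties. So either a very general point of $X^g$ lies outside this image, or one of these subvarieties maps onto $X^g$.

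Suppose that the second case occurs. Cut this subvariety by general hyperplanes until it has dimension $2g$, and resolve a component which dominates $X^g$. We obtain a smooth projective variety $Z$, a generically finite surjective morphism $p = (p_1, \dots, p_g) : Z \longrightarrow X^g$ and morphisms $q_1, \dots, q_k : Z \longrightarrow Y$ such that
\begin{equation} \label{eq:chow}
\sum_{i=1}^g \Gamma_*p_i(z) = \sum_{j=1}^k q_j(z) + a\,c_Y \qquad \text{for all } z \in Z.
\end{equation}
Apply (b) to the correspondence
$$\Phi = \sum_i \Gamma \circ p_i - \sum_j q_j - a\,(Z \times c_Y) \in CH^2(Z \times Y),$$
where morphisms are identified with their graphs. We get $\Phi^*\sigma_Y = 0$. Now $\Phi^* : T_Y \longrightarrow H^2(Z, \mathbf Q)$ is a morphism of Hodge structures with non-zero kernel, and $T_Y$ is irreducible. So it vanishes. Since $Z \times c_Y$ acts as zero on $H^2(Y, \mathbf Q)$, this means that
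\begin{equation} \label{eq:coh}
\sum_{i=1}^g p_i^*(\gamma t) = \sum_{j=1}^k q_j^*t \quad \text{in } H^2(Z, \mathbf C), \qquad \text{for all } t \in T_Y \otimes \mathbf C.
\end{equation}

Now take $k = 2g-1$. To prove Theorem \ref{theorem:SIM}, it is enough to deduce from (\ref{eq:coh}) that $\gamma$ is a similitude. Let $t \in T_Y \otimes \mathbf C$ satisfy $(t,t) = 0$. Then $t^2 = 0$ in $H^4(Y, \mathbf C)$, so $(q_j^*t)^2 = 0$ for each $j$. Every monomial of degree $2g$ in the $2g-1$ classes $q_j^*t$ has a repeated factor. Hence the $2g$-th power of the right hand side of (\ref{eq:coh}) is zero. In the $2g$-th power of the left hand side, only the monomial in which each $p_i^*(\gamma t)$ occurs exactly twice can be non-zero. Therefore
$$0 = \int_Z \Big(\sum_{i=1}^g p_i^*(\gamma t)\Big)^{2g} = \deg(p) \cdot \frac{(2g)!}{2^g} \cdot (\gamma t, \gamma t)^g .$$
Thus the quadratic form $(\gamma t, \gamma t)$ vanishes wherever $(t,t)$ does. The form $(t,t)$ is non-degenerate in at least two variables, so it is a square-free polynomial. By the Nullstellensatz, $(\gamma t, \gamma t) = \lambda (t,t)$ for a constant $\lambda$. This constant is rational because both forms are. Theorem \ref{theorem:SIM} follows.
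\par\vskip 4pt

We turn to Theorem \ref{theorem:AUT}. Let $\Gamma$ be the sum of the diagonal and the graph of $u$. Since $u$ sends rational curves to rational curves, $\Gamma_*c_X = 2c_X$. Clearly $\Gamma_*(x_1 + \dots + x_g) \in S_{2g}(X)$. Moreover
$$(\Gamma^*\sigma_X, \Gamma^*\overline\sigma_X) = (2 + \zeta + \zeta^{-1})\,(\sigma_X, \overline\sigma_X), \qquad (\sigma_X, \overline\sigma_X) \not= 0.$$
By the assumption on the order of $\zeta$, the number $\zeta + \zeta^{-1}$ is irrational. So $\Gamma^*$ is not a similitude, and Theorem \ref{theorem:SIM} applies.

It remains to check the examples. Let $\zeta$ be a primitive fifth root of unity. The partial derivatives $6x^5 + z^5$, $6y^5$, $5xz^4$ of $x^6 + y^6 + xz^5$ have no common zero in $\mathbf P^2$, so the double plane is a K3 surface. The automorphism $z \mapsto \zeta z$ multiplies its $2$-form, which is $dy \wedge dz/w$ on the chart $x = 1$, by $\zeta$. On the curve $y^2 = x^5 + 1$, the automorphism $x \mapsto \zeta x$ multiplies $dx/y$ by $\zeta$ and $x\,dx/y$ by $\zeta^2$. The induced automorphism of the Kummer surface therefore multiplies the $2$-form by $\zeta^3$. This proves Theorem \ref{theorem:AUT}.
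\par\vskip 4pt

We add the remark announced in the introduction. Suppose that $\Gamma$ is filtered and $\Gamma^* \vert T_Y = 0$. Take $g = k = 1$ above. By (\ref{eq:coh}) we have $q_1^*\sigma_Y = 0$, so $q_1$ is not dominant. Through a general point $z$ of the surface $Z$ there then passes a curve which is contracted by $q_1$ and not by $p$. Its image in $X$ contains a point of class $c_X$, since $X$ carries an ample divisor with rational components (see \cite{BV}). By (\ref{eq:chow}), $\Gamma_*p(z) = \Gamma_*c_X$. The points of a dense open subset generate $CH_0(X)$, so $\Gamma_*$ vanishes on cycles of degree $0$. This is exactly the conclusion of Bloch's conjecture for $\Gamma$.

\section{Proof of Theorems \ref{theorem:CM} and \ref{theorem:AB}}

In both cases of Theorem \ref{theorem:CM} (1), the field $E_X$ contains an element $e \notin \mathbf Q$ with $\overline e = e$. As $(1+e)^2 - e^2 = 1 + 2e$ is irrational, one of $e$ and $1+e$ has irrational square. Call it $\gamma$. It is not a similitude. Extended by zero on $NS(X)$, it defines a Hodge class on $X \times X$. The Hodge conjecture holds for $X \times X$ when $E_X$ is a CM field, by Buskin \cite{Bu} (see also \cite{Hu}), and in the totally real case we have assumed it. So a non-zero multiple of $\gamma$ is induced by some $\Gamma_0 \in CH^2(X \times X)$. Put
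$$\Gamma = \Gamma_0 - X \times (\Gamma_0)_*c_X.$$
Then $\Gamma_*c_X = 0$, and $\Gamma^* = \Gamma_0^*$ on $T_X$. Now (1) follows from Theorem \ref{theorem:SIM}.
\par\vskip 4pt

For (2), let $(X, h)$ be a polarized K3 surface and put $r = 22 - \rho$. This is an even integer with $4 \le r \le 20$. The space $h^\perp \subset H^2(X, \mathbf Q)$ has signature $(2, 19)$. By the local Torelli theorem, the small deformations of $(X,h)$ are parametrized by a neighbourhood $U$ of $[\sigma_X]$ in
$$\{[\sigma] \in \mathbf P(h^\perp \otimes \mathbf C) \ \vert\ (\sigma, \sigma) = 0,\ (\sigma, \overline\sigma) > 0\}.$$
By (1), it is enough to find in $U$, however small, a surface $X'$ such that $\dim T_{X'} = r$ and $E_{X'}$ is a CM field of degree $r$.

Approximate the real plane spanned by ${\rm Re}\,\sigma_X$ and ${\rm Im}\,\sigma_X$ by a rational positive plane $P \subset h^\perp$, so that an isotropic line $[\sigma_0]$ of $P \otimes \mathbf C$ lies in $U$. Choose a rational subspace $V$ of dimension $r$ with $P \subset V \subset h^\perp$. It has signature $(2, r-2)$. Let $\psi_0 \in \mathfrak{so}(V \otimes \mathbf R)$ be defined by $\psi_0\sigma_0 = \sqrt{-1}\,\sigma_0$ and by $\psi_0 = 0$ on the orthogonal complement of $P$. The eigenvalue $\sqrt{-1}$ is simple. Hence every $\psi \in \mathfrak{so}(V \otimes \mathbf R)$ near $\psi_0$ has an eigenvector $\sigma$ near $\sigma_0$, with non-real eigenvalue. An eigenvector of a skew operator with non-zero eigenvalue is isotropic. So $[\sigma] \in U$.

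We claim that $\det(s - \psi)$ is an irreducible polynomial in $(s, \psi) \in \mathbf C \times \mathfrak{so}(V \otimes \mathbf C)$. Since $r$ is even, a general $\psi$ has $r$ distinct non-zero eigenvalues, and they correspond to the isotropic lines which are stable under $\psi$. The pairs $(\ell, \psi)$, where $\ell$ is an isotropic line and $\psi\ell \subset \ell$, form a vector bundle over the quadric of isotropic lines. This quadric is irreducible, as $r \ge 4$. Since the polynomial is monic in $s$, the claim follows.

By Hilbert's irreducibility theorem, the elements $\psi \in \mathfrak{so}(V)$ whose characteristic polynomial is irreducible over $\mathbf Q$ are dense in $\mathfrak{so}(V \otimes \mathbf R)$ (\cite{La}, Chapter 9). Take one near $\psi_0$, and let $X'$ be the surface with period $[\sigma]$. The Galois conjugates of the line $[\sigma]$ are all the eigenlines of $\psi$. So no proper rational subspace of $V$ has $\sigma$ in its complexification, that is, $T_{X'} = V$. The skew operator $\psi$ preserves $\mathbf C\sigma$, $\mathbf C\overline\sigma$ and their orthogonal complement, so $\psi \in E_{X'}$. The field $\mathbf Q(\psi)$ has degree $r = \dim T_{X'}$ and is not totally real. Thus $E_{X'} = \mathbf Q(\psi)$ is a CM field of degree $r$. This proves Theorem \ref{theorem:CM}.
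\par\vskip 4pt

We now prove Theorem \ref{theorem:AB}. Until the end of the paper, Chow groups are tensored with $\mathbf Q$. This loses nothing for zero-cycles on K3 surfaces, which form a torsion-free group by Roitman's theorem \cite{Ro}, and the correspondences that we construct will be integral.

For an abelian surface $A$, Bloch \cite{Bl} and Beauville \cite{Be} gave a decomposition
$$CH_0(A) = \mathbf Q[0] \oplus CH_0(A)_{(1)} \oplus CH_0(A)_{(2)},$$
which is preserved by push-forward under homomorphisms. The last summand is the Albanese kernel. If $L$ is a symmetric ample divisor, then $L^2$ spans the first summand and $CH_0(A)_{(1)} = L \cdot {\rm Pic}^0(A)_{\mathbf Q}$.

Let $f : A \dashrightarrow X$ be a dominant rational map of degree $d$. Resolve it by a sequence of blow-ups $\epsilon : \tilde A \longrightarrow A$ and a morphism $\tilde f : \tilde A \longrightarrow X$. Put $f_* = \tilde f_*\epsilon^*$ and $f^* = \epsilon_*\tilde f^*$. The maps $\epsilon^*$ and $\epsilon_*$ are inverse to each other on zero-cycles and on transcendental cohomology. Hence $f_*f^* = d$ on $CH_0(X)$ and on $T_X$. Since $T_A$ is irreducible, $f^* : T_X \longrightarrow T_A$ is a bijective similitude of multiplier $d$. Moreover, the classes $f_*[a]$, $a \in A$, are exactly the classes of the points of $X$.

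We claim that, for a suitable choice of the origin of $A$,
\begin{equation} \label{eq:ker}
f_*[0] = c_X, \qquad {\rm Ker}\big(f_* : CH_0(A) \longrightarrow CH_0(X)\big) = CH_0(A)_{(1)}.
\end{equation}
Let $H$ be a very ample divisor on $X$. The divisor $L = f^*H$ is effective with positive square, hence ample. Some translate of $L$ is symmetric, so we may choose the origin to make $L$ itself symmetric. The difference $\epsilon^*L - \tilde f^*H$ is $\epsilon$-exceptional. So for every divisor $D$ on $A$,
$$f_*(L \cdot D) = \tilde f_*(\tilde f^*H \cdot \epsilon^*D) = H \cdot f_*D \in \mathbf Q c_X.$$
Taking $D = L$ and comparing degrees, we get $f_*[0] = c_X$. Taking $D \in {\rm Pic}^0(A)$, we see that $f_*$ kills $CH_0(A)_{(1)}$. It remains to see that $f_*$ is injective on the Albanese kernel. Let $\pi$ be the projector defining the transcendental motive of $A$ \cite{KMP}. Its image in cohomology is $T_A$, and its image in the Chow groups is the Albanese kernel. The correspondence $\pi f^*f_*\pi - d\pi$ is homologically trivial. It is therefore nilpotent, since the motive of $A$ is finite-dimensional \cite{Ki}. So $\pi f^*f_*\pi$ acts invertibly on the Albanese kernel, and (\ref{eq:ker}) follows.

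We also need a version of Shioda's Torelli theorem \cite{Sh} for similitudes. A related statement for Kuga-Satake varieties is in \cite{Va}.

\begin{lemma} \label{lemma:isog}
Let $A$ and $B$ be abelian surfaces, and let $\delta : T_B \longrightarrow T_A$ be a bijective similitude which is a morphism of Hodge structures. Then $\delta = c\,\varphi^* \vert T_B$ for an isogeny $\varphi : A \longrightarrow B$ and some $c \in \mathbf Q^\times$.
\end{lemma}

\begin{proof}
Put $V = H^1(B, \mathbf Q)$ and $W = H^1(A, \mathbf Q)$. The quadratic spaces $\wedge^2V$ and $\wedge^2W$ are sums of three hyperbolic planes, and they remain so when the form is rescaled. By Witt's theorem, $\delta$ extends to a similitude $\tilde\delta : \wedge^2V \longrightarrow \wedge^2W$. It maps the Pl\"ucker quadric onto the Pl\"ucker quadric.

The maximal isotropic subspaces of $\wedge^2V$ form two families. One of them consists of the spaces $v \wedge V$ and is isomorphic to $\mathbf P(V)$. The reflection of $\wedge^2V$ in an ample class exchanges the two families and is the identity on $T_B$. Composing with it if necessary, we may assume that $\tilde\delta$ sends the spaces $v \wedge V$ to the spaces $w \wedge W$. This gives an isomorphism $\mathbf P(V) \simeq \mathbf P(W)$ over $\mathbf Q$, which comes from a linear isomorphism $\theta : V \longrightarrow W$. The line spanned by $v \wedge v'$ is the intersection of $v \wedge V$ and $v' \wedge V$. So $\tilde\delta$ and $\wedge^2\theta$ induce the same map of Pl\"ucker quadrics, and hence they are proportional.

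In particular, $\wedge^2\theta$ sends the line $\wedge^2H^{1,0}(B)$ to the line $\wedge^2H^{1,0}(A)$. Thus $\theta$ sends $H^{1,0}(B)$ to $H^{1,0}(A)$, and a non-zero multiple of $\theta$ is induced by an isogeny.
\end{proof}

In Theorem \ref{theorem:AB} (1), the condition is necessary by Theorem \ref{theorem:SIM}. Conversely, let $\gamma$ be a similitude. We may assume that $\gamma \not= 0$, and then $\gamma$ is bijective by irreducibility. Choose dominant rational maps $f : A \dashrightarrow X$ and $f' : B \dashrightarrow Y$ from abelian surfaces, with origins as in (\ref{eq:ker}), and let $d = \deg f$. By Lemma \ref{lemma:isog}, there are an isogeny $\varphi : A \longrightarrow B$ and $c \in \mathbf Q^\times$ such that
$$f^*\gamma = c\,\varphi^*f'^* \quad \text{on } T_Y.$$
Let $\Gamma$ be the composite of the transposed graph of $f$, the graph of $\varphi$ and the graph of $f'$. Thus $\Gamma_* = f'_*\varphi_*f^*$, and on $T_Y$ we have
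$$\Gamma^* = f_*\varphi^*f'^* = c^{-1}f_*f^*\gamma = (d/c)\,\gamma.$$

Let $a \in A$. The cycle $f^*f_*[a] - d[a]$ is killed by $f_*$. By (\ref{eq:ker}), it lies in $CH_0(A)_{(1)}$. So its image under $\varphi_*$ lies in $CH_0(B)_{(1)}$ and is killed by $f'_*$. Therefore
$$\Gamma_*(f_*[a]) = d\,f'_*[\varphi(a)].$$
For $a = 0$ this reads $\Gamma_*c_X = d\,c_Y$. In general it says that $\Gamma_*$ sends each point of $X$ to $d$ times a point of $Y$. Hence $\Gamma_*S_g(X) \subset d \cdot S_g(Y)$. As $S_g(Y)$ is stable under multiplication by integers \cite{OG}, the correspondence $\Gamma$ and all its integral multiples are filtered. This proves (1).
\par\vskip 4pt

For (2), we first show that every $\gamma \in E_X$ is a sum of two similitudes in $E_X$. We have $\dim T_X = \dim T_A \le 5$. If $E_X$ is totally real, then $\dim_{E_X}T_X \ge 3$ by \cite{vG}, Lemma 3.2, so $E_X = \mathbf Q$. For $\mathbf Q$ and for imaginary quadratic fields there is nothing to prove. So let $E_X$ be a quartic CM field with real subfield $\mathbf Q(\sqrt D)$, and let $\gamma \not= 0$. Consider the non-degenerate symmetric bilinear form
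$$b(\alpha, \beta) = {\rm Tr}_{E_X/\mathbf Q}\big(\sqrt D\,\alpha\overline\beta\big).$$
An element $\alpha$ is isotropic for $b$ if and only if $\alpha\overline\alpha \in \mathbf Q$, that is, if and only if it is a similitude. Since $b(1,1) = 0$, the isotropic vectors span $E_X$. Choose an isotropic $\alpha$ with $b(\alpha, \gamma) \not= 0$, and put
$$\gamma_1 = \frac{b(\gamma, \gamma)}{2\,b(\alpha, \gamma)}\,\alpha, \qquad \gamma_2 = \gamma - \gamma_1.$$
Both are isotropic, as required.

By (1), there are an integer $N > 0$ and filtered correspondences $\Gamma_1$, $\Gamma_2$ with $\Gamma_i^* = N\gamma_i$. Then $\Gamma = \Gamma_1 + \Gamma_2$ induces $N\gamma$, and
$$\Gamma_*S_g(X) \subset S_g(X) + S_g(X) \subset S_{2g}(X).$$
This proves Theorem \ref{theorem:AB}.

\end{document}
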